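# Maxwell fields measured by freely falling observers from the Schwarzschild horizon to the singularity

Claude

*Autonomous unpublished manuscript*

## Abstract

Maxwell equations in Schwarzschild spacetime are written in terms of the fields that radially free-falling observers themselves measure, and their solutions are followed from the horizon to the singularity. For radiation entering the black hole, the leading fields measured by every geodesic observer near $r=0$ are fixed by the total charge and one complex function $a$ on the singularity. We prove that $\int|Da|^2\le 4M^2\mathcal E$, where $D$ is the angular gradient and $\mathcal E$ is the absorbed energy, and that the constant is optimal. We also find an explicit norm with $\mathcal E\le\|a\|_*^2\le10\,\mathcal E$. The map from absorbed radiation to $a$ is therefore an isomorphism of Hilbert spaces, and every nonzero absorbed signal of finite energy makes the measured fields diverge at the maximal rates. The proof rests on an exact formula for the amplitude of each mode at the singularity and on bounds valid for all frequencies and multipoles.

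## I. Introduction

Since Minkowski, the electric and magnetic fields have been understood as observer-dependent parts of one tensor. In curved spacetime, the equations obeyed by these parts were obtained for general families of observers by Ellis [1] and by Thorne and Macdonald [2]. Maluf and Ulhoa [3] gave a tetrad formulation in which the frame and the coordinates can be changed independently.

Carneiro and Cunha [4] recently applied that formulation to static and radially free-falling observers in Schwarzschild spacetime. Their free-fall equations are expressed through the fields of the static frame. They therefore hold only for $r>2M$, and their coefficients diverge at the horizon. Those authors point out that regularity should be studied with the quantities a regular observer measures, but they do not carry out this study.

Outside the black hole, scattering and decay of Maxwell fields are well understood [5, 6]. Inside, the study of individual modes goes back to Doroshkevich and Novikov [7]. For scalar waves, Fournodavlos and Sbierski [8] proved a full expansion at $r=0$, generic blow-up, and a bijection between smooth solutions and their asymptotic data. Their estimates lose derivatives in both directions. Isomorphisms of Hilbert spaces were obtained by Li [9] for scalar waves and linearized gravity in Kasner spacetimes, and by Kehle and Shlapentokh-Rothman [10] for scalar waves between the two horizons of Reissner–Nordström spacetime.

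In this paper, we extend the free-fall equations of Ref. [4] to all $r>0$ and determine what the observers measure up to the end of their worldlines. Label each radial observer by its direction and by its time $T$ of arrival at $r=0$. We show that the transverse fields obey the sharp inequality

$$
\int \lim_{r\to0}\,r^3\left(\mathbf E_\perp^2+\mathbf B_\perp^2\right)dT\,d\Omega\;\le\;2M\,\mathcal E ,
\tag{1}
$$

where $\mathcal E$ is the energy absorbed by the black hole. We also prove a converse: the limiting field determines the absorbed radiation, and an explicit norm of it is equivalent to $\mathcal E$. To our knowledge, neither a sharp bound of this kind nor a finite-energy isomorphism between the Schwarzschild horizon and the singularity was known. The field equations of Sec. III are a special case of Refs. [1, 2], and the blow-up exponents of Sec. IV are those expected from a mode analysis. The new results are in Secs. V and VI.

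Section II describes the observers, and Sec. III gives Maxwell equations in their fields. Section IV derives the behavior near the singularity. Section V estimates the amplitude of a single mode, and Sec. VI proves the main theorem. The results are discussed in Secs. VII and VIII.

*Notation:* the signature is $(-,+,+,+)$, $G=c=1$, and the energy density is $(\mathbf E^2+\mathbf B^2)/2$. The radial unit vector is $\mathbf n$. The gradient and Laplacian of the unit sphere are $D$ and $\Delta$. Subscripts $\ell m$ denote coefficients in orthonormal spherical harmonics, and $\Lambda=\ell(\ell+1)$. A bar denotes complex conjugation, and $\hat h(\omega)=\int e^{i\omega v}h\,dv$.

## II. Observers in Schwarzschild spacetime

Let $f=1-2M/r$ and $\beta=\sqrt{2M/r}$. With the Painlevé–Gullstrand time, $dT=dt+\beta\,dr/f$, the line element is

$$
ds^2=-dT^2+(d\mathbf x-\mathbf w\,dT)^2,\qquad \mathbf w=-\beta\,\mathbf n .
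$$

The free-falling tetrad of Ref. [4] becomes $e_{(0)}=\partial_T+\mathbf w\cdot\nabla$, $e_{(i)}=\partial/\partial x^i$. It is smooth for all $r>0$. We also use the advanced time

$$
v=T+\int_0^r\frac{dr'}{1+\beta(r')}=t+r_*,\qquad r_*=r+2M\ln\left|1-\frac r{2M}\right| .
$$

Since $v=T$ at $r=0$, the pair $(v,\mathbf n)$ labels the points of the singularity.

Consider now any timelike geodesic inside the horizon, with specific energy $\varepsilon$ and specific angular momentum $j\ge0$. It satisfies $\dot r=-[\varepsilon^2-f(1+j^2/r^2)]^{1/2}$ and $\dot v=(\varepsilon+\dot r)/f$. The tetrad components of its four-velocity are

$$
u^{(0)}\pm u^{(r)}=\frac{\varepsilon\pm\dot r}{1\mp\beta},\qquad |\mathbf u_\perp|=\frac jr .
$$

As $r\to0$, we have $dv/dr=O(r)$ and $|d\mathbf n/dr|=O(r^{-1/2})$, so the geodesic ends at a definite point $(v,\mathbf n)$. Moreover, in tetrad components,

$$
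u=e_{(0)}+O(r^{1/2})\quad(j=0),\qquad
\frac rj\,u=e_{(0)}+\boldsymbol\tau+O(r^{1/2})\quad(j>0),
\tag{2}
$$

where $\boldsymbol\tau$ is a unit vector tangent to the sphere.

## III. Maxwell equations in the fields of the free-falling observer

### A. Radial and angular equations

Let $\mathbf E$, $\mathbf B$, $\rho$, $\mathbf J$ be measured in the free-falling frame, and put $\mathbf F=\mathbf E+i\mathbf B$. The coframe is $dT$, $d\mathbf x-\mathbf w\,dT$. In the coordinates $(T,\mathbf x)$, the Faraday form thus has magnetic part $\mathbf B$ and electric part $\mathbf E-\mathbf w\times\mathbf B$, and the current is $(\rho,\mathbf J+\rho\mathbf w)$. The exterior derivatives of this form and of its dual give

$$
\nabla\cdot\mathbf F=\rho,\qquad
\partial_T\mathbf F+\nabla\times(i\mathbf F-\mathbf w\times\mathbf F)=-\mathbf J-\rho\,\mathbf w ,
\tag{3}
$$

with the Euclidean $\nabla$.

On transverse vectors, $\sigma=i\,\mathbf n\times$ satisfies $\sigma^2=1$. Let $\Pi_\pm=(1\pm\sigma)/2$, and write $\mathbf F=F_r\mathbf n+\mathbf F_++\mathbf F_-$ with $\mathbf F_\pm=\Pi_\pm\mathbf F_\perp$. Without sources, Eq. (3) reads

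$$
\begin{aligned}
\partial_r(r^2F_r)&=-r\,D\cdot(\mathbf F_++\mathbf F_-),\\
\partial_T(r^2F_r)&=r\,D\cdot[(1-\beta)\mathbf F_+-(1+\beta)\mathbf F_-],\\
\partial_T(r\mathbf F_\pm)&=-\partial_r[(\pm1-\beta)\,r\mathbf F_\pm]\pm\Pi_\pm DF_r .
\end{aligned}
\tag{4}
$$

For $r>2M$, the static observer measures $\tilde F_r=F_r$ and $\tilde{\mathbf F}_\pm=f^{-1/2}(1\mp\beta)\mathbf F_\pm$. This substitution recovers the equations of Ref. [4].

### B. Reduction to one scalar

By the first two equations in (4), the spherical mean of $r^2F_r$ is a constant $q$, which encodes the electric and magnetic charges. Define

$$
\psi=r^2F_r-q,\qquad \mathbf X_+=\frac{r\mathbf F_+}{1+\beta},\qquad \mathbf X_-=(1+\beta)\,r\mathbf F_- .
$$

From now on $\partial_r$ is taken at fixed $v$. The system (4) becomes

$$
\begin{aligned}
\partial_r\psi&=-2D\cdot\mathbf X_+, &\qquad (2\partial_v+f\partial_r)\psi&=-2D\cdot\mathbf X_-,\\
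\partial_r\mathbf X_-&=r^{-2}\Pi_-D\psi, & 2\partial_v\mathbf X_++\partial_r(f\mathbf X_+)&=r^{-2}\Pi_+D\psi .
\end{aligned}
\tag{5}
$$

By the Hodge decomposition on the sphere, a field with $\sigma\mathbf X=\pm\mathbf X$ has the form $\Pi_\pm D\eta$, and then $D\cdot\mathbf X=\Delta\eta/2$. The first line of (5) is therefore equivalent to

$$
\mathbf X_+=-\Pi_+D\Delta^{-1}\partial_r\psi,\qquad
\mathbf X_-=-\Pi_-D\Delta^{-1}(2\partial_v+f\partial_r)\psi .
\tag{6}
$$

Given (6), each equation of the second line is equivalent to the Price, or Fackerell–Ipser, equation [11]

$$
2\partial_v\partial_r\psi+\partial_r(f\partial_r\psi)+r^{-2}\Delta\psi=0 .
\tag{7}
$$

### C. Radiation entering the black hole

We call a field *admissible* if it is smooth and source-free for $0<r\le2M$, $v\in\mathbb R$, and equals the Coulomb field $q\mathbf n/r^2$ there for $v\le v_0$, for some $v_0$. This describes a black hole that is undisturbed until some advanced time and is then irradiated from outside. No symmetry is assumed.

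Let $H=\psi|_{r=2M}$. On the horizon $\partial_v=e_{(0)}+e_{(r)}$, and the radial Poynting flux is $(|\mathbf F_+|^2-|\mathbf F_-|^2)/2$. The flux density of Killing energy is thus $T_{vv}=2|\mathbf F_-|^2$. Using (6) and $\int|\Pi_\pm D\eta|^2d\Omega=\frac12\int|D\eta|^2d\Omega$, we find the absorbed energy

$$
\mathcal E=\frac12\int_{r=2M}|\mathbf X_-|^2\,dv\,d\Omega
=\sum_{\ell\ge1,\,m}\frac1\Lambda\int|\partial_vH_{\ell m}|^2\,dv .
\tag{8}
$$

Every smooth $H_{\ell m}(v)$ that vanishes at early times comes from an admissible field. Indeed, for one harmonic, Eq. (7) has the form $\partial_U\partial_V\psi=c(UV)\psi$ in Kruskal coordinates, with $c$ smooth for $UV<1$. Picard iteration solves this characteristic problem on every rectangle $[0,U]\times[V_0,V]$ with $UV<1$, and Eq. (6) gives the other components.

In the derivations below we set $2M=1$. The mass is restored in the theorems.

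## IV. Fields measured near the singularity

### A. Existence of the limit

Fix $v_1$, and let $\|\cdot\|$ be the $L^2$ norm on $(-\infty,v_1]\times S^2$ at fixed $r$. We use a red-shift estimate, in the spirit of Refs. [8, 12]. Multiplying (7) by $2r^2\partial_r\bar\psi$ and integrating the real part gives

$$
\frac d{dr}\left[r(1-r)\|\partial_r\psi\|^2+\|D\psi\|^2\right]
=(3-2r)\|\partial_r\psi\|^2+2r^2\!\int_{v=v_1}\!|\partial_r\psi|^2d\Omega .
$$

Hence

$$
\|D\psi\|^2(r)+\int_r^1\|\partial_r\psi\|^2dr'\le\|DH\|^2 .
\tag{9}
$$

In particular, the field for $v\le v_1$ is determined by $q$ and by $H$ for $v\le v_1$. Also $\|\psi(r)-\psi(r')\|\le|r-r'|^{1/2}\|DH\|$. The same estimates hold after applying $\partial_v$ and rotation generators, since these commute with (7). By Sobolev embedding, the limit

$$
a(v,\mathbf n)=\lim_{r\to0}\psi(v,r,\mathbf n)
$$

exists locally uniformly, together with all derivatives in $v$ and $\mathbf n$. The error terms in the next paragraph hold in the same sense.

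### B. Leading terms

Put $W=(2\partial_v+f\partial_r)\psi$, so that (7) reads $\partial_rW=-\Delta\psi/r^2$. Since $\Delta\psi$ is bounded, $W=O(1/r)$. It follows that $\partial_r\psi=O(1)$ and $\psi=a+O(r)$. Integrating the equation for $W$ again gives

$$
W=\frac{\Delta a}r+O(|\ln r|),\qquad \partial_r\psi=-\Delta a+O(r|\ln r|).
$$

Equation (6) then yields $\mathbf F_\pm=\pm r^{-3/2}\Pi_\pm Da+O(1/r)$.

Consequently $r^2\mathbf F\to(q+a)\mathbf n$. In the spherical free-falling frame, $r^4T_{ab}$ tends to $\frac12|q+a|^2\,\mathrm{diag}(1,-1,1,1)$. Contracting with (2), we have proved the following.

**Theorem 1.** *For an admissible field, the radially free-falling observers measure*

$$
E_r+iB_r=\frac{q+a}{r^2}+O(r^{-1}),\qquad
\mathbf E_\perp+i\mathbf B_\perp=\frac{i\,\mathbf n\times Da}{\sqrt{2M}\;r^{3/2}}+O(r^{-1}),
\tag{10}
$$

*locally uniformly in $v$, with $a$ smooth and of zero spherical mean. The energy density $\varrho$ measured along any timelike geodesic that reaches $r=0$ satisfies*

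$$
r^4\varrho\to\tfrac12|q+a|^2\quad(j=0),\qquad r^6\varrho\to j^2|q+a|^2\quad(j>0),
$$

*where $a$ is evaluated at its endpoint.*

Estimate (9) neither bounds $a$ by $\mathcal E$ nor excludes $a=0$. Both questions require the frequency dependence of the amplitude at $r=0$.

## V. Amplitude of a mode at the singularity

### A. Local solutions

For $\psi=e^{-i\omega v}R(r)Y_{\ell m}$, with $\ell\ge1$ and real $\omega\ne0$, Eq. (7) is

$$
r(r-1)R''+(1-2i\omega r^2)R'-\Lambda R=0 .
\tag{11}
$$

Its exponents at $r=1$ are $0$ and $2i\omega$. Let $R$ be the solution analytic there, with $R(1)=1$, and define

$$
A_\ell(\omega)=R(0),\qquad N_\ell(\omega)=\frac{|\omega|}{|A_\ell(\omega)|} .
$$

Since $A_\ell(-\omega)=\bar A_\ell(\omega)$, we take $\omega>0$.

On $(0,1)$, the functions $\Phi_-=e^{-i\omega r_*}R$ and $\Phi_+=\bar\Phi_-$ solve the Regge–Wheeler equation

$$
L\Phi\equiv r(r-1)\Phi''+\Phi'+\left(\frac{\omega^2r^3}{r-1}-\Lambda\right)\Phi=0 ,
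\tag{12}
$$

with $\Phi_-(0)=A$ and $\Phi_+(0)=\bar A$. The Wronskian $\mathcal W[\Phi,\Psi]=f(\Phi\Psi'-\Phi'\Psi)$ of two solutions is constant. The flux $I[\Phi]=f\,\mathrm{Im}(\bar\Phi\Phi')$ is constant on each of the intervals $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. Letting $r\to1^-$ gives

$$
\mathcal W[\Phi_-,\Phi_+]=2i\omega,\qquad I[c_+\Phi_++c_-\Phi_-]=\omega(|c_+|^2-|c_-|^2).
\tag{13}
$$

At $r=0$ the exponents are $2$ and $0$. A Frobenius basis is

$$
p=\tfrac12r^2+O(r^3),\qquad s=s_0-\Lambda^2p\ln r,\qquad s_0=1+\Lambda r+O(r^2),
\tag{14}
$$

where $p$ and $s_0$ are analytic with real coefficients. The coefficient of the logarithm follows from $Ls_0=-\Lambda^2r+O(r^2)$ and $L(p\ln r)=-r+O(r^2)$. Since $\mathcal W[s,p]=-1$, any solution $\Phi=\Phi(0)s+cp$ satisfies

$$
\mathcal W[\Phi,p]=-\Phi(0),\qquad I[\Phi]=-\mathrm{Im}\big(\overline{\Phi(0)}\,c\big)\quad\text{on }(0,1).
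\tag{15}
$$

As $I[\Phi_-]=-\omega$, we conclude that $A\neq0$.

### B. Bounds at all frequencies

We now continue (12) to complex $r$. Such continuations around $r=0$ were used for quasinormal modes by Motl and Neitzke [13], and recently for reflection amplitudes in Ref. [14].

The standard theorem on irregular singular points of rank one (Ref. [15], Chap. 7, Theorem 2.1) gives a solution $\chi$ in the upper half-plane with

$$
\chi=e^{i\omega r}(1-r)^{i\omega}\,[1+O(1/r)],\qquad |r|\to\infty,\quad 0\le\arg r\le\pi .
$$

This relation may be differentiated. The branch has $\arg(1-r)=0$ on the negative axis and $\arg(1-r)=-\pi$ for $r>1$. Thus $I[\chi]=\omega$ for $r<0$, and $I[\chi]=\omega e^{2\pi\omega}$ for $r>1$. Put $b=\chi(0)$.

First we bound $|A|$ and $|b|$. On $(-\infty,1)$, define

$$
S=(fp')^2+\left(\omega^2-\frac{\Lambda f}{r^2}\right)p^2,\qquad\text{so that}\qquad S'=-\frac{\Lambda(3-2r)}{r^4}\,p^2\le0 .
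$$

This function is regular at the origin, with $S(0)=1$. Evaluating $\mathcal W[\Phi_-,p]=-A$ as $r\to1$ shows that $S\to|A|^2$ there. In the same way, $\mathcal W[\chi,p]=-b$ shows that $S\to|b|^2$ as $r\to-\infty$. Therefore

$$
|A|\le1\le|b| .
\tag{16}
$$

Next write $\chi=c_+\Phi_++c_-\Phi_-$ on $(0,1)$. Passing above $r=0$ to the negative axis replaces $\ln r$ by $\ln|r|+i\pi$. By (14) and (15), this raises the flux by $\pi\Lambda^2|b|^2$. Passing above $r=1$ replaces $(1-r)^{\pm i\omega}$ by $e^{\pm\pi\omega}(r-1)^{\pm i\omega}$. The two known fluxes of $\chi$ then give

$$
|c_+|^2-|c_-|^2=1-\frac{\pi\Lambda^2|b|^2}\omega,\qquad |c_+|^2-e^{-4\pi\omega}|c_-|^2=1 .
$$

Let $\kappa^2=\pi\Lambda^2/[\omega(1-e^{-4\pi\omega})]$. Solving these equations and using $|b|\ge1$, we obtain

$$
|c_-|=\kappa|b|,\qquad |c_+|\le(1+\kappa e^{-2\pi\omega})|b| .
$$

Finally, $b=c_+\bar A+c_-A$, so $|b|/|A|$ lies between $|c_-|-|c_+|$ and $|c_-|+|c_+|$. Together with (16), this proves

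$$
\max\left\{\omega,\ \Lambda\sqrt{\pi\omega\tanh\pi\omega}-\omega\right\}\le N_\ell(\omega)\le\mu_\ell(\omega),
\tag{17}
$$

where $\mu_\ell(\omega)=\Lambda\sqrt{\pi\omega\coth\pi\omega}+|\omega|$.

### C. An exact formula

The lower bound in (17) degenerates as $\omega\to0$. To improve it, we compose the monodromies around the singular points, a method developed for black hole scattering by Castro, Lapan, Maloney and Rodriguez [16].

Let $\mathcal M$ be the monodromy of (12) along a loop that encloses $[0,1]$ once. It preserves $\mathcal W$, so $\det\mathcal M=1$. Its half-trace $C$ is an entire function of $\omega^2$. In the usual notation $C=\cos2\pi\nu$, where $\nu$ is the renormalized angular momentum [17].

A positive circuit of $r=0$ sends $\Phi$ to $\Phi-2\pi i\Lambda^2\Phi(0)\,p$. A positive circuit of $r=1$ acts by $\mathcal M_1\Phi_\pm=e^{\mp2\pi\omega}\Phi_\pm$. Moreover, (13) and (15) give $p=\frac i{2\omega}(A\Phi_+-\bar A\Phi_-)$. Hence

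$$
2C=\mathrm{tr}\,\mathcal M_1-2\pi i\Lambda^2(\mathcal M_1p)(0)
=2\cosh2\pi\omega-\frac{2\pi\Lambda^2|A|^2}\omega\sinh2\pi\omega ,
$$

that is,

$$
N_\ell(\omega)^2=\Lambda^2\,\frac{\pi\omega\sinh2\pi\omega}{\cosh2\pi\omega-C} .
\tag{18}
$$

At $\omega=0$, a series $\sum d_nr^n$ solves (12) if

$$
[n(n-1)-\Lambda]\,d_n=(n^2-1)\,d_{n+1} .
$$

Descending from $n=\ell+1$ gives a polynomial divisible by $r^2$. Descending from $n=-\ell$ gives a second solution, convergent for $|r|>1$. Both are single valued on a large circle, so $\mathcal M=1$ at $\omega=0$. Thus $\mathcal M-1=O(\omega^2)$, and

$$
2(1-C)=\det(\mathcal M-1)=O(\omega^4).
\tag{19}
$$

### D. The sharp lower bound

We now show that $N_\ell\ge\Lambda$. There are three cases.

**The case $\ell\ge2$, $\omega\le1$.** We need (19) with a constant independent of $\ell$. The substitution $r=\sin^2(\vartheta/2)$, $y=r^{-3/4}(1-r)^{1/4}\Phi$ turns (12) into

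$$
\frac{d^2y}{d\vartheta^2}+(k^2+Q)\,y=0,\qquad k=\ell+\tfrac12,\qquad
Q=-\frac{15}{16r}+\frac1{16(1-r)}+\frac{\omega^2r^3}{1-r} .
\tag{20}
$$

Take $\vartheta=\xi-i\ln3$ with $0\le\xi\le2\pi$. Then $z=e^{i\vartheta}$ runs over the circle $|z|=3$, and

$$
r=-\frac{(z-1)^2}{4z},\qquad 1-r=\frac{(z+1)^2}{4z} .
$$

The point $r$ describes an ellipse around $[0,1]$. The prefactor in $y$ changes sign along it, so the monodromy of (20) has trace $-2C$.

Denote the mean over $\xi$ by brackets. By Parseval's identity, $\langle|z\pm1|^{-2}\rangle=1/8$, and so $\langle|r|^{-1}\rangle=\langle|1-r|^{-1}\rangle=3/2$. Likewise,

$$
\left\langle\frac{|r|^3}{|1-r|}\right\rangle
=\frac1{144}\left\langle\Big|z^2-4z+7-\frac8{z+1}\Big|^2\right\rangle
=\frac{81+144+49+8}{144}=\frac{47}{24}.
$$

For all complex $|\omega|\le1$, it follows that $\langle|Q|\rangle\le83/24<7/2$.

The vector $Z=(ky,\,dy/d\xi)$ satisfies $d|Z|^2/d\xi\le(|Q|/k)|Z|^2$. Since $2k\ge5$, its monodromy matrix has norm at most $e^{7\pi/5}$. This matrix has determinant one, and its trace is bounded by the sum of its singular values. Therefore $|C|\le\cosh(7\pi/5)<41$.

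By (19), the function $(1-C)/\omega^4$ is entire, and the maximum principle gives

$$
|1-C|\le42\,|\omega|^4\qquad(|\omega|\le1).
$$

For real $\omega$, on the other hand,

$$
\pi\omega\sinh2\pi\omega-\cosh2\pi\omega+1
=\sum_{n\ge2}\frac{(n-1)(2\pi\omega)^{2n}}{(2n)!}\ge\frac{2\pi^4}3\,\omega^4\ge64\,\omega^4 .
$$

Thus $\cosh2\pi\omega-C\le\pi\omega\sinh2\pi\omega$, and (18) gives $N_\ell\ge\Lambda$.

**The case $\ell\ge2$, $\omega\ge1$.** If $\omega\ge\Lambda$, then (17) gives $N_\ell\ge\omega\ge\Lambda$. If $1\le\omega\le\Lambda$, we use $\sqrt{\pi\tanh\pi}>7/4$ and $\Lambda\ge6$ in (17):

$$
N_\ell\ge\sqrt\omega\left(\tfrac74\Lambda-\sqrt\omega\right)\ge\tfrac74\Lambda-\sqrt\Lambda\ge\Lambda .
$$

**The case $\ell=1$.** Here the static polynomial is $r^2$. Write $p=r^2y/2$, so that $y=1+O(r^4)$ and $(r^4fy')'+\omega^2r^4y/f=0$. The Sonin function $S_1=y^2+(fy')^2/\omega^2$ satisfies

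$$
S_1(0)=1,\qquad S_1'=-\frac{8(fy')^2}{\omega^2r}\le0\quad\text{on }(0,1).
$$

As $r\to1$, it has the same limit as $4S/\omega^2$, namely $4/N_1^2$. Hence $N_1\ge2=\Lambda$.

The three cases, together with the upper bound in (17), give

$$
N_\ell(\omega)\ge\Lambda,\qquad \lim_{\omega\to0}N_\ell(\omega)=\Lambda .
\tag{21}
$$

They also show that $N_\ell$ and $\mu_\ell$ are uniformly comparable. For $\omega\le1$, the inequality $x\coth x\le1+x$ gives $\mu_\ell\le(\sqrt{1+\pi}+1)N_\ell$. For $\omega\ge1$, Eq. (17) gives

$$
\mu_\ell\le(N_\ell+\omega)\coth\pi+\omega\le(2\coth\pi+1)N_\ell .
$$

Both constants are below $3.04$. For all $\ell\ge1$ and real $\omega\neq0$, we therefore have

$$
N_\ell^2\le\mu_\ell^2\le10\,N_\ell^2 .
\tag{22}
$$

## VI. Absorbed energy and the field at the singularity

We now pass from modes to admissible fields, one harmonic at a time.

Suppose first that $H_{\ell m}$ has compact support. Estimate (9) with $v_1\to\infty$ shows that $\psi_{\ell m}$ and $\partial_r\psi_{\ell m}$ are square integrable on $\mathbb R\times(0,1)$. For almost every $\omega$, the function $\hat\psi_{\ell m}(\omega,\cdot)$ thus lies in the Sobolev space $W^{1,2}(0,1)$, solves (11), and has end values $\hat a_{\ell m}$ and $\hat H_{\ell m}$. The derivative of the solution with exponent $2i\omega$ is not square integrable at $r=1$. Hence $\hat\psi_{\ell m}=\hat H_{\ell m}R$, and

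$$
\hat a_{\ell m}=\frac{iA_\ell(\omega)}\omega\,\widehat{\partial_vH_{\ell m}} .
\tag{23}
$$

Suppose next only that $\mathcal E<\infty$. Multiply $H_{\ell m}$ by $\zeta((v-v_0)/\lambda)$, where $\zeta$ is smooth, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$. By Hardy's inequality, $H_{\ell m}/(v-v_0)$ is square integrable. The derivatives of the truncated data therefore converge to $\partial_vH_{\ell m}$ in $L^2$ as $\lambda\to\infty$. By (9), truncation does not change $a_{\ell m}$ for $v\le v_0+\lambda$. The multiplier in (23) has modulus $1/N_\ell\le1/\Lambda$, so (23) persists in the limit.

Equation (8) and Plancherel's theorem now give the exact identity

$$
\mathcal E=\sum_{\ell,m}\frac1\Lambda\int N_\ell(\omega)^2\,|\hat a_{\ell m}|^2\,\frac{d\omega}{2\pi} .
\tag{24}
$$

By (21), the right-hand side is at least $\int|Da|^2dv\,d\Omega$, which is at least $2\int|a|^2dv\,d\Omega$. Both steps are optimal. To see this, take $H=\lambda^{1/2}h(v/\lambda)Y_{10}$, with $h\neq0$ smooth and compactly supported. The energy is independent of $\lambda$, and the spectrum concentrates at $\omega=0$ as $\lambda\to\infty$. By (21), (23) and dominated convergence, $\int|Da|^2=2\int|a|^2\to\mathcal E$.

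Finally, (22) allows us to replace $N_\ell$ by $\mu_\ell$ in (24), at the cost of a factor of at most $10$. The multiplication operator (23) is then a bounded bijection between the corresponding weighted $L^2$ spaces. Admissible data are dense in its domain, because derivatives of compactly supported smooth functions are dense in $L^2(\mathbb R)$. Restoring $M$, we arrive at the main result.

**Theorem 2.** *Consider an admissible field with absorbed energy $\mathcal E<\infty$.*

*(i) The function $a$ of Theorem 1 satisfies*

$$
\int|Da|^2\,dv\,d\Omega\le4M^2\mathcal E,\qquad \int|a|^2\,dv\,d\Omega\le2M^2\mathcal E ,
$$

*and both constants are optimal. By (10), the first inequality is Eq. (1).*

*(ii) One has $\mathcal E\le\|a\|_*^2\le10\,\mathcal E$, where*

$$
\|a\|_*^2=\sum_{\ell\ge1,\,m}\frac1\Lambda\int\left[\frac\Lambda{2M}\sqrt{2\pi M\omega\coth(2\pi M\omega)}+|\omega|\right]^2|\hat a_{\ell m}|^2\,\frac{d\omega}{2\pi} .
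$$

*(iii) The map $\partial_vH\mapsto a$ extends uniquely to an isomorphism from the Hilbert space of horizon radiation of finite energy (8) onto the Hilbert space of functions with zero spherical mean and $\|a\|_*<\infty$.*

## VII. Analysis

### A. Every absorbed signal diverges at the singularity

If $\mathcal E=0$, then $H=0$, and by (9) the field is the Coulomb field. If $0<\mathcal E<\infty$, Theorem 2 shows that $Da\ne0$ on a nonempty open set. On a dense open part of that set, also $q+a\ne0$.

Observers ending there measure the full rates of Theorem 1. In radial free fall, the radial field grows as $r^{-2}$ and the transverse field as $r^{-3/2}$. With angular momentum, the field strength grows as $r^{-3}$. This holds even for an uncharged black hole, and it requires no genericity assumption. Moreover, $q$ and $a$ determine $H$, and hence the whole interior field.

### B. Low frequencies and high multipoles

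Equation (21) says that $A_\ell$ vanishes linearly at $\omega=0$. The reason is that the static multipoles regular at the horizon are polynomials divisible by $r^2$. Without this cancellation no bound by $\mathcal E$ could hold, since slowly varying fields carry little energy through the horizon. A cancellation at zero frequency plays a similar role in Ref. [10].

The hyperbolic factor in $\|a\|_*$ is exact at high multipoles. For fixed $\omega$, Duhamel's formula shows that the monodromy of (20), acting on $Z$, differs from a rotation by $2\pi k$ by $O(1/k)$. Thus $C\to1$ as $\ell\to\infty$, and (18) gives

$$
\lim_{\ell\to\infty}\Lambda^2|A_\ell(\omega)|^2=\frac{2M\omega}\pi\tanh\frac\omega{4T_H},\qquad T_H=\frac1{8\pi M} .
$$

The Hawking temperature enters this classical formula through the monodromy at the horizon.

### C. The effective medium

Equation (3) has the form of the flat-space equations in a medium, with inductions $\mathbf E$, $\mathbf B$ and field strengths $\mathbf E-\mathbf w\times\mathbf B$, $\mathbf B+\mathbf w\times\mathbf E$. This is the river picture of Hamilton and Lisle [18].

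In these variables Gauss's law contains no mixing of electric and magnetic fields. The motion of the medium appears in the angular equations, where $\mathbf F_\pm$ travel with radial velocities $\pm1-\beta$. In Ref. [4] the angular equations keep their static form because the variables $\tilde{\mathbf F}_\pm$ absorb the Doppler factors. The divergence of $\tilde{\mathbf F}_-$ at the horizon comes entirely from its Doppler factor. The divergence at $r=0$ is invariant, since $r^4\,\mathbf F\cdot\mathbf F\to(q+a)^2$.

## VIII. Conclusions

Written in the fields that the falling observers measure, Maxwell equations are regular for all $r>0$. We used them to show that the charge and one function on the singularity fix the leading measurements of all geodesic observers. That function obeys a sharp bound in terms of the absorbed energy, and it encodes the absorbed radiation completely, with explicit estimates in both directions.

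The results concern test fields on a fixed background, with no sources inside the horizon and no radiation at early advanced times. The constants in Theorem 2(i) are optimal, whereas the factor $10$ in part (ii) is not. The measured energy density grows faster than the background curvature $M/r^3$, so a description of the immediate vicinity of $r=0$ in a real black hole must also include backreaction.
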